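\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ba}{\mathbf a}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\tW}{\widetilde W}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

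\begin{document}

\title[Density of Wick polynomials]{On the density of Wick polynomials among Wightman fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Wightman field is given by a state on the Borchers algebra, the free $*$-algebra over Schwartz space, subject to Poincar\'e invariance, the spectrum condition and locality. In four dimensions the standard examples are the Wick polynomials of free fields. This paper asks how much of the general theory these examples detect.

We prove that every scalar Wightman field with a mass gap is a weak limit of Wick polynomials of degree at most nine in one massive free field, on test functions with Gaussian decay in momentum space. In fact a covariant field with a mass gap, local or not, is such a limit if and only if it is PCT invariant. We also prove a Nullstellensatz for arbitrary Schwartz test functions: the polynomial relations common to all Wightman fields are exactly the elements of the locality ideal.
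\end{abstract}

\maketitle

\section{Introduction}

We first fix terminology and recall what is known about positive functionals on the algebra of test functions. The results follow in Subsection \ref{subsec:main}, each with a pointer to its proof.

\subsection{Fields and the Borchers Algebra}

On $\R^4$ let $p\cdot q$ be the Minkowski product of signature $(+,-,-,-)$ and $|p|$ the Euclidean norm. Let $G$ be the proper orthochronous Lorentz group, $V$ the open forward cone, and $V_\mu=\{q\in V\mid q\cdot q\ge\mu^2\}$. For $f\in\cS(\R^{4n})$ put
\[
\hat f(p)=\int f(x)\,e^{i(p_1\cdot x_1+\dots+p_n\cdot x_n)}\,dx .
\]
The \df{Borchers algebra} \cite{Bo62} is the locally convex direct sum $\cA=\bigoplus_{n\ge0}\cS(\R^{4n})$, with the tensor product and the involution $f^*(x_1,\dots,x_n)=\overline{f(x_n,\dots,x_1)}$.

By a \df{field} we mean a neutral scalar field $\phi$ satisfying the Wightman axioms \cite{SW,Jo}, except possibly locality. Thus $\phi$ extends to a $*$-representation of $\cA$ on a dense subspace $D=\phi(\cA)\Omega$ of a Hilbert space. It is covariant under a continuous unitary representation $e^{ia\cdot P}U(g)$ of $\R^4\rtimes G$, the spectrum of $P$ lies in $\overline V$, and the unit vector $\Omega$ spans the invariant vectors. The field is determined by its \df{functional}
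\[
W_\phi(f)=\langle\Omega,\phi(f)\Omega\rangle,\qquad f\in\cA,
\]
whose components $W_n$ are tempered distributions. It has \df{mass gap} $\mu>0$ if the spectrum of $P$ on $\Omega^\perp$ lies in $V_\mu$.

The \df{locality ideal} $I_c$ is the closed two-sided ideal of $\cA$ generated by all $f\otimes f'-f'\otimes f$, where $f,f'\in\cS(\R^4)$ have spacelike separated supports. A \df{Wightman field} is a field that vanishes on $I_c$. By the PCT theorem every Wightman field is \df{PCT invariant}:
\begin{equation}\label{eq:pct}
W_n(x_1,\dots,x_n)=W_n(-x_n,\dots,-x_1)\quad\text{for all }n.
\end{equation}
For an arbitrary field, \eqref{eq:pct} is equivalent to the existence of an antiunitary involution $\Theta$ with $\Theta\Omega=\Omega$ and $\Theta\phi(x)\Theta=\phi(-x)$; see \cite{SW}.

Let $\Phi$ be the free neutral scalar field of mass $m>0$. A \df{Wick polynomial} of \df{degree} at most $d$ in $\Phi$ is
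\begin{equation}\label{eq:wick}
\psi(x)=\sum_{N=0}^d\frac1{N!}\,\Pi_N(-i\partial_1,\dots,-i\partial_N)\,{:}\Phi(x_1)\cdots\Phi(x_N){:}\,\Big|_{x_1=\dots=x_N=x},
\end{equation}
where $\Pi_N$ is a real, symmetric, $SO(1,3)$-invariant polynomial in $N$ four-vectors. The number of derivatives is not restricted. On the subspace that it generates from the vacuum, $\psi$ is a Wightman field \cite{WG}. It belongs to the Borchers class of $\Phi$, and so describes no scattering \cite{Bo60}.

An old hope was that Wightman fields could be found by constructing states on $\cA$; see \cite{Bo75} and \cite[\S1]{Su}. This has worked when some of the axioms are left out. Positive functionals separate the points of $\cA$ \cite{LU}. Translation invariant states with the spectrum condition, but without locality, are studied in \cite{Y81}. For locality without the spectrum condition there is the following result.

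\begin{theorem}[\cite{Y84,AY}]\label{thm:old}
The algebra $\cA/I_c$ has a faithful Hilbert space representation, which can be chosen Poincar\'e covariant.
\end{theorem}

Once all the axioms are imposed, explicit constructions tend to lead back to free fields. For instance, the large family of solutions found by Read \cite{Rea} was shown by Rehren \cite{Reh} to lie in the Borchers class of a system of generalized free fields. This leaves two basic questions which, to our knowledge, have remained open. Which fields are limits of those built from free fields? And do the axioms taken together force polynomial relations on a field beyond those in $I_c$?

\subsection{Main Results}\label{subsec:main}

We answer the first question for fields with a mass gap and test functions of Gaussian decay in momentum space. We answer the second without restrictions.

\subsubsection*{Limits of Wick polynomials}
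Let $\cG\subseteq\cA$ consist of the elements whose components $f_n$ satisfy
\[
e^{\eps|p|^2}\hat f_n(p)\in\cS(\R^{4n})\quad\text{for some }\eps>0 .
\]
This is a dense $*$-subalgebra. It contains all Gaussian wave packets, all Hermite functions, and all test functions with compact support in momentum space.

\begin{theorem}\label{thm:main}
Let $\phi$ be a PCT invariant field with mass gap $\mu$, for example a Wightman field with mass gap $\mu$, and let $0<m<\mu/3$. For all $f_1,\dots,f_k\in\cG$ and $\delta_0>0$ there is a Wick polynomial $\psi$ of degree at most $9$ in the free field of mass $m$ such that
\[
|W_\psi(f_i)-W_\phi(f_i)|<\delta_0,\qquad i=1,\dots,k .
\]
\end{theorem}

\noindent
No energy bounds, particle structure or self-adjointness properties of $\phi$ are assumed. The hypothesis \eqref{eq:pct} is also necessary.

\begin{cor}\label{cor:closure}
For a field $\phi$ with a mass gap the following are equivalent:
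\begin{enumerate}[\rm(i)]
\item $\phi$ is PCT invariant;
\item $W_\phi$ lies in the closure of the set of functionals of Wightman fields, for pointwise convergence on $\cG$;
\item there is a sequence of Wick polynomials $\psi_j$ of degree at most $9$ in one massive free field such that $W_{\psi_j}(h)\to W_\phi(h)$ for every $n$ and every Hermite function $h$ on $\R^{4n}$.
\end{enumerate}
\end{cor}

Thus a closed condition on finitely many values $W(f)$, $f\in\cG$, that holds for Wick polynomials holds for every Wightman field with a mass gap. It even holds for nonlocal fields with a mass gap, provided they satisfy \eqref{eq:pct}. In particular, finitely many such values, known with finite accuracy, cannot by themselves certify that a massive Wightman field interacts.

The closest earlier result we know is due to Albeverio and Gottschalk \cite{AG}. They use Lorentz invariant polynomials to approximate scattering amplitudes at bounded energy by those of local fields with \emph{indefinite} metric. Baumg\"artel and Wollenberg \cite{BW} keep positivity and realize prescribed scattering operators, but their fields are only weakly local. Polynomial approximation is one of our tools as well. Our approximants, however, satisfy positivity and locality together, and they approximate Wightman functions of all orders.

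The proof has two halves. In Section \ref{sec:models} we localize states at a Lorentz frame and compress the field to a finite-dimensional space, without losing covariance. In Section \ref{sec:wick} the resulting matrix model is placed in the three-particle space of $\Phi$ and approximated by Wick polynomials.

We note three limitations. The approximants do not have the mass spectrum of $\phi$. Fields without a mass gap are not treated. Finally, Theorem \ref{thm:main} is false with $\cA$ in place of $\cG$ (Example \ref{ex:cut}), and we do not know whether that stronger statement holds when $\phi$ is local.

\subsubsection*{The locality ideal}
Our second result adds the spectrum condition and the vacuum to the separation statement contained in Theorem \ref{thm:old}.

\begin{theorem}\label{thm:null}
An element $f\in\cA$ lies in $I_c$ if and only if $\phi(f)=0$ for every Wightman field $\phi$. It suffices to test Wick polynomials, without derivatives, in finitely many independent massive free scalar fields.
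\end{theorem}

\noindent
This is proved in Section \ref{sec:null}, which is independent of Sections \ref{sec:models} and \ref{sec:wick}.

\section{Matrix Models}\label{sec:models}

Throughout this section $\phi$ is a PCT invariant field with mass gap $\mu>3m$. We approximate its Wightman functions by integrals of products of real matrices.

\subsection{Wightman functions in momentum space}

For $h\in\cS(\R^4)$ and $f\in\cS(\R^{4n})$, covariance gives
\begin{equation}\label{eq:hP}
h(P)\phi(f)\Omega=\phi(f')\Omega,\qquad \widehat{f'}(p)=h(p_1+\dots+p_n)\hat f(p).
\end{equation}
So $h(P)$ preserves $D$. Moreover, if $h,h'\in C_c^\infty(\R^4)$ and $u\in\cS(\R^4)$, then $h(P)\phi(u)h'(P)$ depends only on the restriction of $\hat u$ to $\supp h-\supp h'$. When $\hat u=1$ on this set we denote the operator by $h(P)\phi(0)h'(P)$. We may take $\hat u$ real and even. The vector $h(P)\phi(0)\Omega$ is defined in the same way. Between such cutoffs $\phi(0)$ is symmetric and commutes with $U(g)$ and $\Theta$. Note also that $\Theta$ commutes with $P$ and $U(g)$, and that $U(g)h(P)U(g)^{-1}=h(g^{-1}P)$.

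By translation invariance there is a tempered distribution $\tW_n$ on $\R^{4(n-1)}$ with $W_n(f)=\tW_n(f^\sharp)$, where
\[
f^\sharp(q_1,\dots,q_{n-1})=\hat f(-q_1,\,q_1-q_2,\,\dots,\,q_{n-2}-q_{n-1},\,q_{n-1}).
\]
For $n=1$ this means that $f^\sharp=\hat f(0)$ and $\tW_1$ is a real number. By \eqref{eq:hP}, for $h_j\in C_c^\infty(\R^4)$,
\begin{equation}\label{eq:tW}
\tW_n(h_1\otimes\dots\otimes h_{n-1})=\langle\Omega,\phi(0)h_1(P)\phi(0)\cdots h_{n-1}(P)\phi(0)\Omega\rangle .
\end{equation}
This formula holds for every field.

Let $0<\mu'<\mu$. Choose a smooth function $\vartheta$ with polynomially bounded derivatives that equals $1$ on $V_\mu$ and vanishes outside $V_{\mu'}$. Then $\vartheta(P)$ is the projection onto $\Omega^\perp$. The \df{reduced distributions}
\[
B_1=\tW_1,\qquad B_n=(\vartheta\otimes\dots\otimes\vartheta)\,\tW_n
\]
do not depend on $\vartheta$, and are unchanged by a further multiplication by $\vartheta\otimes\dots\otimes\vartheta$. Insert $h(P)=h(0)|\Omega\rangle\langle\Omega|+(h\vartheta)(P)$ in \eqref{eq:tW} and sort the terms by the first occurrence of $|\Omega\rangle\langle\Omega|$. This gives
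\begin{equation}\label{eq:rec}
\tW_n=B_n+\sum_{j=1}^{n-1}B_j\otimes\delta_{\{0\}}\otimes\tW_{n-j},
\end{equation}
where $\delta_{\{0\}}$ is the unit mass at the origin of $\R^4$.

\subsection{Approximation by matrix models}

Let $Z=G\times(0,\infty)$, a unimodular group with elements $z=(g,M)$ and Haar measure $dz=dg\,dM/M$. It acts on $\R^4$ by $zq=Mgq$. The action on $V$ is transitive, and the stabilizer of $e=(1,0,0,0)$ is compact. Hence the image of $dz$ under $z\mapsto ze$ is a constant multiple of $(q\cdot q)^{-2}dq$. In the Euclidean operator norm,
\begin{equation}\label{eq:norms}
\|z\|\le2|ze|,\qquad \|z^{-1}\|\le2M^{-2}|ze| .
\end{equation}
For $z=(g,M)$ and $z'=(g',M')$ put
\[
t(z,z')=(g^{-1}g',M,M'),\qquad\text{and let}\qquad (g,M,M')^*=(g^{-1},M',M).
\]

A \df{matrix model} is a pair of bounded Borel functions with compact support,
\[
\ba:G\times(3m,\infty)^2\to\R^{r\times r},\qquad \bw:(3m,\infty)\to\R^r,
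\]
such that $\ba(t^*)=\ba(t)^T$. Its reduced distributions are $B_1^{\rm mod}=0$ and, for $n\ge2$,
\begin{equation}\label{eq:model}
B_n^{\rm mod}(F)=\int_{Z^{n-1}}F(z_1e,\dots,z_{n-1}e)\;\bw(M_1)^T\ba(t_1)\cdots\ba(t_{n-2})\,\bw(M_{n-1})\,dz,
\end{equation}
where $z_j=(g_j,M_j)$ and $t_j=t(z_j,z_{j+1})$. We define $\tW_n^{\rm mod}$ from them by \eqref{eq:rec}.

\begin{prop}\label{prop:model}
Suppose $\tW_1=0$. Given finitely many $F_i\in\cS(\R^{4(n_i-1)})$, there are matrix models for which all the differences $\tW^{\rm mod}_{n_i}(F_i)-\tW_{n_i}(F_i)$ are arbitrarily small.
\end{prop}

The last step of the proof is the compression to words of bounded length that is standard for free $*$-algebras; cf.~\cite{He,Mc}. The first two steps, a form of Fell's absorption principle, make it compatible with covariance.

\begin{proof}
Let $N=\max n_i$. Tensor products of tempered distributions are sequentially continuous for weak convergence. So by \eqref{eq:rec} it is enough to exhibit $(B_2,\dots,B_N)$ as an iterated weak limit of sequences of reduced distributions of matrix models.

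\smallskip
{\sc Step 1}: \emph{Smoothing over frames.}
Fix $3m<\mu_1<\mu_2<\mu$. Let $\eta\in C_c^\infty(V)$ be real, supported within distance $\delta$ of $e$, and normalized by $\int_Z\eta(z^{-1}e)^2dz=1$. Put $\eta_z(q)=\eta(z^{-1}q)$. We take $\delta$ so small that $\eta_z$ vanishes on $V_{\mu_2}$ whenever $M<\mu_1$. Define
\[
b_n(z_1,\dots,z_{n-1})=B_n\big(\eta_{z_1}^2\otimes\dots\otimes\eta_{z_{n-1}}^2\big).
\]
This function is continuous, and it vanishes unless all $M_j\ge\mu_1$. By \eqref{eq:norms}, for $M\ge\mu_1$ each Schwartz seminorm of $\eta_z^2$ is bounded by a polynomial in $|ze|$. So for $F\in\cS(\R^{4(n-1)})$ the integral
\begin{equation}\label{eq:Bdelta}
B_n^\delta(F)=\int F(z_1e,\dots,z_{n-1}e)\,b_n(z_1,\dots,z_{n-1})\,dz
\end{equation}
converges absolutely. It equals $B_n(F_\delta)$, where
\[
F_\delta(q)=\int_{M_1,\dots,M_{n-1}\ge\mu_1}F(z_1e,\dots,z_{n-1}e)\prod_j\eta_{z_j}(q_j)^2\,dz
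\]
and this last integral converges in Schwartz space.

We claim that $B_n^\delta(F)\to B_n(F)$ as $\delta\to0$. For $q\in V$ let $\beta(q)\in Z$ be the product of a pure boost and a dilation with $\beta(q)e=q$. On $V_{\mu_2}^{n-1}$ the restriction $M_j\ge\mu_1$ can be dropped, and the substitution $z_j=\beta(q_j)y_j$ gives
\[
F_\delta(q)=\int_{Z^{n-1}}F\big(\beta(q_1)y_1e,\dots,\beta(q_{n-1})y_{n-1}e\big)\prod_j\eta(y_j^{-1}e)^2\,dy .
\]
This is an average of functions $F(\beta(q_1)v_1,\dots,\beta(q_{n-1})v_{n-1})$ with $|v_j-e|=O(\delta)$. Now $\beta(q)v=q+\beta(q)(v-e)$ and $\|\beta(q)\|\le2|q|$, and all derivatives of the matrix $\beta(q)$ are polynomially bounded on $V_{\mu_2}$. By the chain rule and the mean value theorem, every derivative of $F_\delta-F$, multiplied by any polynomial, tends to $0$ uniformly on $V_{\mu_2}^{n-1}$. Taking $\vartheta$ supported in $V_{\mu_2}$ proves the claim.

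\smallskip
{\sc Step 2}: \emph{Transport to one frame.}
Fix $\delta$ and write $\eta_M(q)=\eta(q/M)$. Define operators on $D$ and vectors in $D$ by
\[
a(g,M,M')=\eta_M(P)\,\phi(0)\,U(g)\,\eta_{M'}(P),\qquad w(M)=\eta_M(P)\phi(0)\Omega .
\]
Then $a(t^*)\subseteq a(t)^*$. The real space $D_\R=\{\xi\in D\mid\Theta\xi=\xi\}$ contains every $w(M)$ and is invariant under every $a(t)$. The inner product is real on $D_\R$.

Since $\eta_z(P)=U(g)\eta_M(P)U(g)^{-1}$, formula \eqref{eq:tW} gives
\begin{equation}\label{eq:b}
b_n(z_1,\dots,z_{n-1})=\langle w(M_1),a(t_1)\cdots a(t_{n-2})\,w(M_{n-1})\rangle,\qquad t_j=t(z_j,z_{j+1}).
\end{equation}
The right side is jointly continuous in $M_1,t_1,\dots,t_{n-2},M_{n-1}$, even when these are regarded as independent variables. Indeed, moving the operators $U(g)$ to the right expresses it as the value of $B_n$ on a tensor product of functions $\eta_z\eta_{z'}$, where $z,z'$ depend continuously on those variables.

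\smallskip
{\sc Step 3}: \emph{Compression.}
Let $I=[\mu_1,\Lambda]$ and $C=\{g\in G\mid\|g\|\le\Lambda\}\times I\times I$. The set $C$ is compact and invariant under $*$. Restrict the integral \eqref{eq:Bdelta} to the region where all $M_j\in I$ and all $t_j\in C$. By dominated convergence, the result tends to $B_n^\delta(F)$ as $\Lambda\to\infty$.

Fix $\Lambda$. Choose Borel maps $t\mapsto[t]$ of $C$ and $M\mapsto[M]$ of $I$ into themselves that have finite range and move points by at most $\delta'$. Put
\[
a'(t)=\tfrac12\big(a([t])+a([t^*]^*)\big),\qquad w'(M)=w([M]),
\]
and set these equal to $0$ outside $C$ and $I$. Then $a'(t^*)\subseteq a'(t)^*$. By uniform continuity, replacing $a,w$ by $a',w'$ in \eqref{eq:b} changes $b_n$ on the restricted region by an amount that tends to $0$ uniformly as $\delta'\to0$. The function $F(z_1e,\dots,z_{n-1}e)$ is integrable over that region, so the corresponding integrals converge too.

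The functions $a'$ and $w'$ take finitely many values. Therefore
\[
\cE=\operatorname{span}_\R\{a'(t_1)\cdots a'(t_j)\,w'(M)\mid 0\le j\le N,\ t_1,\dots,t_j,M\text{ arbitrary}\}
\]
is a finite-dimensional subspace of $D_\R$. Let $\ba(t)$ be the compression of $a'(t)$ to $\cE$, let $\bw(M)=w'(M)$, and identify $\cE$ with $\R^r$ by an orthonormal basis. This is a matrix model. For $j\le N$ we have $\ba(t_1)\cdots\ba(t_j)\bw(M)=a'(t_1)\cdots a'(t_j)w'(M)$. So for $n\le N$ its reduced distributions are the approximations just constructed.
\end{proof}

\section{Wick Polynomials}\label{sec:wick}

In this section we approximate matrix models by Wick polynomials and deduce Theorem \ref{thm:main}. Let $X=\{p\in V\mid p\cdot p=m^2\}$, with its invariant measure $\omega$. The Fock space is $\cF=\bigoplus_s\cF_s$, where $\cF_s$ is the space of symmetric functions in $L^2(X^s)$, and
\[
\Phi(x)=\int_X\big(e^{ip\cdot x}\alpha^\dagger(p)+e^{-ip\cdot x}\alpha(p)\big)\,d\omega(p).
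\]
From now on $\Omega$, $P$ and $U$ refer to $\cF$. For $p\in X^s$ let $E(p)=p_1^0+\dots+p_s^0$. We fix $\eps>0$ and put $S=\exp(-\eps(P^0)^2)$.

\subsection{Damped operators on Fock space}

Call a function $F$ on $\R^{4(n-1)}$ \df{admissible} if $F(q)\exp\big(2\eps\sum_j(q_j^0)^2\big)$ is a Schwartz function. Write this product as $\int u(a)\exp(i\sum_ja_j\cdot q_j)\,da$. For a bounded operator $T$ on $\cF$ define
\[
\cW(T;F)=\int u(a)\,\langle\Omega,Te^{ia_1\cdot P}T\cdots e^{ia_{n-1}\cdot P}T\Omega\rangle\,da .
\]
By uniform boundedness and dominated convergence,
\begin{equation}\label{eq:cont}
\cW(T_j;F)\to\cW(T;F)\quad\text{if the sequence $T_j$ converges strongly to $T$.}
\end{equation}
If $F=h_1\otimes\dots\otimes h_{n-1}$ with $h_j\in C_c^\infty(\R^4)$, then
\begin{equation}\label{eq:tensor}
\cW(T;F)=\langle\Omega,\,T\,S^{-2}h_1(P)\,T\cdots S^{-2}h_{n-1}(P)\,T\Omega\rangle .
\end{equation}
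These values determine $\cW(T;\cdot)$, by continuity in $u\in\cS(\R^{4(n-1)})$.

Let $D_{j,s}$ be the operator on $\cF_j\otimes\cF_s$ of multiplication by
\[
\exp\big(\eps E(p)^2-\eps(E(p)+E(p'))^2\big),\qquad p\in X^j,\ p'\in X^s .
\]
For a bounded operator $L:\cF_l\to\cF_j$, let $\Gamma(L)$ be zero on $\cF_n$ for $n<l$, and let
\[
\Gamma(L)=\binom{j+s}{s}^{1/2}\binom{l+s}{s}^{1/2}\Sym\,D_{j,s}\,(L\otimes1)\,D_{l,s}\quad\text{on }\cF_{l+s}.
\]
In particular $\Gamma(L)=L$ on $\cF_l$. Since $\|D_{j,s}\|\le e^{-\eps m^2s^2}$, the operator $\Gamma(L)$ is bounded on $\cF$, with
\begin{equation}\label{eq:Gamma}
\|\Gamma(L)\|\le C(j,l,\eps,m)\,\|L\| .
\end{equation}
Also, $\Gamma$ takes strongly convergent sequences to strongly convergent sequences.

For a function $K$ on $X^j\times X^l$, symmetric in each group of variables, let
\[
K^\eps(p,p')=e^{-\eps E(p)^2}K(p,p')\,e^{-\eps E(p')^2}.
\]
If $K^\eps$ is square integrable, we identify it with a Hilbert--Schmidt operator $\cF_l\to\cF_j$. The usual formulas for creation and annihilation operators then give
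\begin{equation}\label{eq:normal}
\Gamma(K^\eps)=\frac1{\sqrt{j!\,l!}}\;S\Big(\int K(p,p')\,\alpha^\dagger(p_1)\cdots\alpha^\dagger(p_j)\,\alpha(p'_1)\cdots\alpha(p'_l)\,d\omega^{j+l}\Big)S .
\end{equation}
Expansions of a field in such normal ordered terms go back to Haag \cite{Ha}.

A \df{kernel system} of degree $d$ is a family of real, $G$-invariant Borel functions $K_{jl}$ on $X^j\times X^l$, $j+l\le d$, symmetric in each group of variables, such that
\[
K_{lj}(p',p)=K_{jl}(p,p')\qquad\text{and}\qquad K_{jl}^\eps\in L^2 .
\]
Its \df{damped operator} is $\sum_{j,l}\Gamma(K_{jl}^\eps)$. The Wick polynomial \eqref{eq:wick} has the kernel system
\begin{equation}\label{eq:KPi}
K_{jl}(p,p')=\frac{1}{\sqrt{j!\,l!}}\;\Pi_{j+l}(p_1,\dots,p_j,-p_1',\dots,-p_l').
\end{equation}
By \eqref{eq:normal} its damped operator is $T_\psi=S\psi(0)S$. Comparing \eqref{eq:tW} and \eqref{eq:tensor}, we get
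\begin{equation}\label{eq:Wpsi}
W_\psi(f)=\cW(T_\psi;f^\sharp)\qquad\text{whenever $f^\sharp$ is admissible.}
\end{equation}

\subsection{Invariant polynomials}

For a Wick polynomial, all the kernels with $j+l=N$ come from a single polynomial. The next lemma shows that this constraint disappears in the limit.

\begin{lemma}\label{lem:poly}
The damped operator of a kernel system of degree $d$ is a norm limit of operators $T_\psi$, where $\psi$ is a Wick polynomial of degree at most $d$.
\end{lemma}

\begin{proof}
The constant term needs no approximation. Fix $1\le N\le d$ and let $Y=(X\cup-X)^N$. There is a unique symmetric function $\Psi$ on $Y$ such that \eqref{eq:KPi} holds for all $j+l=N$ with $\Psi$ in place of $\Pi_N$. It is real, and it is invariant under $G$ and under $k\mapsto-k$. Hence it is invariant under $SO(1,3)=G\cup-G$.

For $k\in Y$ let $E_\pm(k)$ be the sum of $|k_a^0|$ over those $a$ with $k_a\in\pm X$. Carry $\omega$ to $-X$ by reflection, and put
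\[
d\nu=\exp\big(-2\eps(E_+^2+E_-^2)\big)\,d\omega^N .
\]
Then $\|\Psi\|^2_{L^2(\nu)}=N!\sum_{j+l=N}\|K_{jl}^\eps\|_{L^2}^2$. By \eqref{eq:Gamma}, it suffices to approximate $\Psi$ in $L^2(\nu)$ by real $SO(1,3)$-invariant polynomials. These can afterwards be averaged over permutations.

Let $\gamma(k)=(k_a\cdot k_b)_{a,b}$ be the Gram matrix. The span of $k_1,\dots,k_N$ contains a timelike vector, so it is nondegenerate. By Witt's theorem the fibers of $\gamma$ on $Y$ are therefore the $O(1,3)$-orbits. Being a continuous map on a $\sigma$-compact metric space, $\gamma$ has a Borel section over its image. So every $O(1,3)$-invariant Borel function on $Y$ is a Borel function of $\gamma$.

Write $\Psi=\Psi_++\Psi_-$, with $\Psi_+$ even and $\Psi_-$ odd under space inversion. This inversion preserves $\nu$, so both parts lie in $L^2(\nu)$. The part $\Psi_+$ is $O(1,3)$-invariant. If $N\le3$, every $k\in Y$ is fixed by a reflection, and so $\Psi_-=0$. If $N\ge4$, the polynomial $\Delta=\det(k_1,\dots,k_4)$ is nonzero almost everywhere, and $\Psi_-/\Delta$ is an $O(1,3)$-invariant element of $L^2(\Delta^2\nu)$.

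It remains to see that polynomials are dense in $L^2(\lambda)$ when $\lambda$ is $\gamma_*\nu$ or $\gamma_*(\Delta^2\nu)$. We have
\[
\sum_{a,b}|k_a\cdot k_b|\le2(E_++E_-)^2\le4(E_+^2+E_-^2),
\]
so $\exp\big(\frac\eps4\sum_{a,b}|\gamma_{ab}|\big)$ is $\lambda$-integrable. Suppose $u\in L^2(\lambda)$ is orthogonal to all polynomials. Then the Fourier transform of $u\lambda$ is analytic in a tube around the real space, and all its derivatives vanish at $0$. Hence $u=0$.
\end{proof}

\subsection{Matrix models in the three-particle space}

Three generic momenta determine a Lorentz frame and a total mass, and two invariants are left over. We use those two invariants to store the matrix index. Let $Z_0=G\times(3m,\infty)$.

\begin{lemma}\label{lem:embed}
Let $r\ge1$. On a symmetric $G$-invariant subset of $X^3$ of full measure there are a symmetric $G$-equivariant Borel map $\zeta=(g,M)$ into $Z_0$ with $\zeta(p)e=p_1+p_2+p_3$, and real symmetric $G$-invariant Borel functions $u_1,\dots,u_r$, such that
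\[
(\cV\xi)(p)=\sum_{i=1}^ru_i(p)\,\xi_i(\zeta(p))
\]
defines an isometry $\cV:L^2(Z_0;\C^r)\to\cF_3$.
\end{lemma}

\begin{proof}
Let $O$ be the set of linearly independent triples in $X^3$ with $p_1\cdot p_2<p_1\cdot p_3<p_2\cdot p_3$. Its six images under permutations are disjoint and fill $X^3$ up to a null set. We define everything on $O$ and extend by symmetry.

Orthonormalize $p_1+p_2+p_3,\ p_1,\ p_2$ with respect to the Minkowski product, and complete the result to the columns of an element $g(p)\in G$. Let $M(p)$ be the Minkowski length of $p_1+p_2+p_3$, and let $s(p)=(p_1\cdot p_2,\,p_1\cdot p_3)$. The pair $(M,s)$ is equivalent to the Gram matrix of $p$. It determines the $G$-orbit of $p$ and is a submersion on $O$, and $G$ acts freely on $O$. So $(g,M,s)$ is a diffeomorphism of $O$ onto $G\times\Sigma$, with $\Sigma$ open in $(3m,\infty)\times\R^2$. By $G$-invariance,
\[
6\,d\omega^3=\varrho(M,s)\,dz\,ds
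\]
with $\varrho$ smooth and positive.

Each slice $\Sigma_M$, $M>3m$, is open and bounded. It is nonempty, since spatial momenta forming a scalene triangle can be scaled to have total energy $M$. Apply the Gram--Schmidt process to $1,s_1,\dots,s_1^{r-1}$ in $L^2(\Sigma_M,ds)$ and divide by $\sqrt\varrho$. This gives real Borel functions $u_i(M,s)$ with $\int u_iu_j\varrho\,ds=\delta_{ij}$ for every $M$, so $\cV$ is isometric.
\end{proof}

\begin{prop}\label{prop:wick}
Given a matrix model and finitely many admissible functions $F_i$ on $\R^{4(n_i-1)}$, there are Wick polynomials $\psi$ of degree at most $9$ for which all the differences $\cW(T_\psi;F_i)-\tW_{n_i}^{\rm mod}(F_i)$ are arbitrarily small.
\end{prop}

\begin{proof}
{\sc Step 1}: \emph{The model acts on $\cF_0\oplus\cF_3$.}
By Schur's test, the kernel $\ba(t(z,z'))$ defines a bounded self-adjoint operator $A_0$ on $L^2(Z_0;\C^r)$. It commutes with complex conjugation and with left translations by $G$. The isometry $\cV$ commutes with conjugation. It intertwines left translations with $U$, and multiplication by $h(ze)$ with $h(P)$. Put
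\[
A=\cV A_0\cV^*,\qquad \kappa(p)=\sum_iu_i(p)\,\bw_i(M(p)),
\]
with $\kappa=0$ where $\zeta$ is undefined. Then $A$ is a real self-adjoint operator on $\cF_3$ that commutes with $U$, and $\kappa$ is a real symmetric $G$-invariant function.

The function $v=e^{-\eps E^2}\kappa$ lies in $\cF_3$, because it is the image under $\cV$ of the square integrable function $\exp(-\eps((ze)^0)^2)\,\bw(M)$. Regard $v$ as an operator $\cF_0\to\cF_3$, and let
\[
T_0=\begin{bmatrix}0&v^*\\ v&SAS\end{bmatrix}\quad\text{on }\cF_0\oplus\cF_3,
\]
extended by zero to $\cF$. In \eqref{eq:tensor} with $T=T_0$, split each $S^{-2}h_j(P)$ into its parts on $\cF_0$ and $\cF_3$. The term using only $\cF_3$ is \eqref{eq:model}, and the other terms reproduce \eqref{eq:rec}. Hence
\[
\cW(T_0;F)=\tW_n^{\rm mod}(F)\quad\text{for all admissible }F .
\]

{\sc Step 2}: \emph{Normal ordering.}
The operator $\Gamma(v)$ adds three particles to every state, and we must cancel its action on $\cF_3$. Define
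\[
J:\cF_3\to\cF_6,\qquad J\xi=\binom63^{1/2}e^{-\eps E^2}\,\Sym(\kappa\otimes\xi).
\]
This operator is bounded, since $e^{-\eps(E(p)+E(p'))^2}|\kappa(p)|\le|v(p)|$. The definition of $\Gamma$ shows that $\Gamma(v)=JS$ on $\cF_3$. Consequently
\[
T_1=\Gamma(v)+\Gamma(v^*)+\Gamma(SAS)-\Gamma(JS)-\Gamma(SJ^*)
\]
leaves $\cF_0\oplus\cF_3$ invariant and agrees there with $T_0$. So $\cW(T_1;F)=\cW(T_0;F)$.

\smallskip
{\sc Step 3}: \emph{Passage to a kernel system.}
The hyperboloid $X$ is a hyperbolic space. Averaging over balls of radius $\delta$ is a self-adjoint contraction on $L^2(X)$ that tends strongly to $1$ as $\delta\to0$. Let $R$ be its third tensor power, acting on $\cF_3$. Then $(R\xi)(p)=\langle\rho_p,\xi\rangle$, where the vectors $\rho_p\in\cF_3$ are real, bounded in norm for fixed $\delta$, and satisfy $\rho_{gp}=U(g)\rho_p$. Define
\begin{gather*}
K_{30}=\kappa,\qquad K_{33}(p,p')=\langle\rho_p,A\rho_{p'}\rangle,\\
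K_{63}(p,p')=-\binom63^{1/2}\Sym(\kappa\otimes\rho_{p'})(p).
\end{gather*}
Let $K_{03}$ and $K_{36}$ be the transposes of $K_{30}$ and $K_{63}$, and let all other $K_{jl}$ vanish. These functions are real and $G$-invariant. Their damped versions are square integrable, because $K_{30}^\eps=v$, the kernel $K_{33}$ is bounded, and $K_{63}^\eps(\cdot,p')=-e^{-\eps E(p')^2}J\rho_{p'}$. So they form a kernel system of degree $9$. Its damped operator is
\[
\Gamma(v)+\Gamma(v^*)+\Gamma(SRARS)-\Gamma(JRS)-\Gamma(SRJ^*),
\]
which tends strongly to $T_1$ as $\delta\to0$. Lemma \ref{lem:poly} and \eqref{eq:cont} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $c=\tW_1$. The field $\phi-c$ is again PCT invariant with mass gap $\mu$. Expanding products gives $W_\phi(f)=W_{\phi-c}(f^c)$ and $W_{\psi+c}(f)=W_\psi(f^c)$, where $f^c$ is a linear combination of the components of $f$ integrated over some of their variables. Such integrations restrict the Fourier transform to a subspace, so $f^c\in\cG$ when $f\in\cG$. We may therefore assume $c=0$. We may also assume that each $f_i$ lies in a single $\cS(\R^{4n_i})$, $n_i\ge1$.

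The function $f_i^\sharp$ is the composition of $\hat f_i$ with an injective linear map. Since $f_i\in\cG$, all the $f_i^\sharp$ are admissible once $\eps$ is small enough. Proposition \ref{prop:model} gives a matrix model with
\[
|\tW^{\rm mod}_{n_i}(f_i^\sharp)-W_\phi(f_i)|<\delta_0/2\quad\text{for all }i.
\]
Proposition \ref{prop:wick} and \eqref{eq:Wpsi} give a Wick polynomial $\psi$ of degree at most $9$ with $|W_\psi(f_i)-\tW^{\rm mod}_{n_i}(f_i^\sharp)|<\delta_0/2$ for all $i$. \qed

\begin{proof}[Proof of Corollary \ref{cor:closure}]
By Theorem \ref{thm:main}, (i) implies (ii). It also implies (iii): enumerate the Hermite functions, and apply the theorem to the first $j$ of them with $\delta_0=1/j$.

Conversely, the substitution in \eqref{eq:pct} permutes the Hermite functions up to sign, and \eqref{eq:pct} holds for every Wightman field. Under (ii) or (iii) it therefore holds for $\phi$ on Hermite functions. Their span is dense in $\cS(\R^{4n})$, so (i) follows.
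\end{proof}

Some restriction on the test functions is unavoidable.

\begin{example}\label{ex:cut}
Let $\phi$ be the compression of the free field of mass $\mu$ to $\cF_0\oplus\cF_1$. Then $\phi$ satisfies the hypotheses of Theorem {\rm\ref{thm:main}}, but $W_\phi$ is not a pointwise limit on $\cA$ of functionals of Wightman fields.
\end{example}

\begin{proof}
The subspace $\cF_0\oplus\cF_1$ is invariant under the Poincar\'e group and the PCT operator, which gives the first claim. Let $f\in C_c^\infty(\R^4)$ be real with $\xi=\phi(f)\Omega\ne0$. Let $f'$ be a distant spatial translate of $f$, and put $\xi'=\phi(f')\Omega$. A nonzero spatial translation has no eigenvectors in $\cF_1$, so $\xi$ and $\xi'$ are linearly independent. On $\cF_1$ we find
\[
[\phi(f),\phi(f')]=|\xi\rangle\langle\xi'|-|\xi'\rangle\langle\xi|\ne0 .
\]
Hence $W_\phi$ does not vanish on $I_c$, whereas the functional of every Wightman field does.
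\end{proof}

\section{The Locality Ideal}\label{sec:null}

We now turn to Theorem \ref{thm:null}. We give a pointwise criterion for membership in $I_c$, and then construct Wick polynomials that test it.

\subsection{A criterion for membership}

Regard a permutation $\sigma$ of $\{1,\dots,n\}$ as the list $\sigma(1),\dots,\sigma(n)$. For $f\in\cS(\R^{4n})$ put
\[
f_\sigma(y)=f(y_{\sigma(1)},\dots,y_{\sigma(n)}).
\]
Given $y\in\R^{4n}$, call two permutations \df{$y$-equivalent} if they list $a$ and $b$ in the same order whenever $y_a-y_b$ is not spacelike. Let $\cU$ be the open set of those $y$ for which each $y_a-y_b$, $a\ne b$, is spacelike or timelike.

We use Whitney's spectral theorem \cite[Chapter II]{Ma} in the following form. Let $\cM$ be a submodule of $C^\infty(\R^d)^k$. An element of $C^\infty(\R^d)^k$ lies in the closure of $\cM$ if, at each point, its Taylor series is that of some element of $\cM$.

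\begin{lemma}\label{lem:crit}
Let $f\in\cS(\R^{4n})$. Suppose $\sum_{\sigma\in Q}f_\sigma(y)=0$ for every $y\in\cU$ and every $y$-equivalence class $Q$. Then $f\in I_c$.
\end{lemma}

\begin{proof}
Consider the free $C^\infty(\R^{4n})$-module with basis $(e_\sigma)$. Let $\cM$ be the span of the elements $h\,(e_\sigma-e_\tau)$, where $\tau$ arises from $\sigma$ by exchanging two adjacent entries $a,b$, and $h\in C_c^\infty(\R^{4n})$ is supported where $y_a-y_b$ is spacelike. This is a submodule. We show that $\mathbf f=\sum_\sigma f_\sigma e_\sigma$ lies in its closure.

Fix $y\in\R^{4n}$ and a $y$-equivalence class $Q$. Replace the time component of each $y_a$ by $(1+\delta)y_a^0+\delta^2a$. For small $\delta>0$ this gives a point of $\cU$ with the same spacelike pairs as $y$. Near such a point $\sum_{\sigma\in Q}f_\sigma$ vanishes identically. Letting $\delta\to0$, we see that its Taylor series at $y$ is zero.

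Choose $\sigma_Q\in Q$ for each class, and let $\chi$ be a bump function with small support that equals $1$ near $y$. Then $\mathbf f$ has the same Taylor series at $y$ as
\begin{equation}\label{eq:jet}
\sum_Q\sum_{\sigma\in Q}\chi f_\sigma\,(e_\sigma-e_{\sigma_Q}).
\end{equation}
One can pass from $\sigma\in Q$ to $\sigma_Q$ by repeatedly exchanging adjacent entries that $\sigma_Q$ lists in the opposite order. Each such pair is spacelike at $y$, and hence on $\supp\chi$. So \eqref{eq:jet} lies in $\cM$, and Whitney's theorem gives $\mathbf f\in\overline\cM$.

Now let $\theta\in C_c^\infty(\R^{4n})$ be symmetric. The linear map
\[
\sum_\sigma h^\sigma e_\sigma\ \longmapsto\ \frac{\theta}{n!}\sum_\sigma(h^\sigma)_{\sigma^{-1}}
\]
is continuous into $\cS(\R^{4n})$ and sends $\mathbf f$ to $\theta f$. It sends a generator of $\cM$ to a difference $u-u'$. Here $u\in C_c^\infty$ is supported where some $x_j-x_{j+1}$ is spacelike, and $u'$ is $u$ with $x_j$ and $x_{j+1}$ exchanged. Such a difference lies in $I_c$, by a partition of unity and the density of sums of tensor products. Thus $\theta f\in I_c$. Since $f$ is a limit of such functions, $f\in I_c$.
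\end{proof}

\subsection{Proof of Theorem \ref{thm:null}}

Wightman fields vanish on $I_c$ by definition. Conversely, let $f=(f_n)\in\cA$ be annihilated by all the Wick polynomials in the statement. Fix $n\ge1$. Take independent free scalar fields $\Phi_a$ ($1\le a\le n$) and $\Phi_{ab}=\Phi_{ba}$ ($1\le a<b\le n$), with distinct masses in the interval $(1,2)$. Write $\Phi_\iota$ for a general one of them. Put
\[
\psi_a={:}\Phi_a^4{:}\prod_{b\ne a}\Phi_{ab},\qquad \psi=\sum_as_a\psi_a+\sum_\iota\lambda_\iota\Phi_\iota ,
\]
with real coefficients. Let $D_0$ be the domain generated from the vacuum by all the fields $\psi_a$ and $\Phi_\iota$.

\smallskip
{\sc Step 1}: \emph{$\psi(f)=0$ on $D_0$.}
Suppose first that all $\lambda_\iota\ne0$. The mass shells are isolated in the spectrum. If $\hat u$ is supported near the shell of $\Phi_\iota$, then $\psi(u)\Omega=\lambda_\iota\Phi_\iota(u)\Omega$. By Haag--Ruelle theory \cite[Chapter VI]{Jo}, scattering states built from mutually local fields depend only on the one-particle vectors that these fields create. The scattering states of the $\Phi_\iota$ span the Fock space, so $\psi(\cA)\Omega$ is dense in it.

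By hypothesis $\psi(f)$ vanishes on this dense subspace. Taking adjoints twice shows first that $\psi(f^*)=0$ on $D_0$, and then that $\psi(f)=0$ on $D_0$. This identity is polynomial in the coefficients, so it remains true when all $\lambda_\iota=0$.

\smallskip
{\sc Step 2}: \emph{Removing the integration.}
The constant term of this polynomial identity gives $f_0=0$. The coefficient of $s_1\cdots s_n$ gives
\begin{equation}\label{eq:polar}
\sum_\sigma\int(f_n)_\sigma(y)\,\psi_{\sigma(1)}(y_{\sigma(1)})\cdots\psi_{\sigma(n)}(y_{\sigma(n)})\,dy=0 .
\end{equation}
Let $\Delta_m$ be the two-point function of the free field of mass $m$, and let $m_{ab}$ be the mass of $\Phi_{ab}$. Put
\[
H(y)=\sum_\sigma(f_n)_\sigma(y)\,\Delta^\sigma(y),\qquad \Delta^\sigma(y)=\prod_{a<b}\Delta_{m_{ab}}\big(\pm(y_a-y_b)\big),
\]
where the sign is $+$ exactly when $\sigma$ lists $a$ before $b$. Each summand of $H$ is a Schwartz function times a tempered distribution, so $\hat H$ is a smooth function of polynomial growth.

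Take matrix elements of \eqref{eq:polar} between vectors that have exactly two particles of each type $\Phi_a$ and no other particles. The fields $\Phi_{ab}$ contribute $\Delta^\sigma$. The field ${:}\Phi_a^4{:}(y_a)$ contributes a nonzero constant times $e^{ik_a\cdot y_a}$, where $k_a$ is the difference of the total momenta of the two pairs of type $\Phi_a$. So $\hat H(k_1,\dots,k_n)$ integrates to zero against arbitrary products of smooth, compactly supported one-particle wave functions. The total momentum of a pair of mass $m$ ranges over $V_{2m}$, and $V_{2m}-V_{2m}=\R^4$. Hence $\hat H=0$, and so $H=0$.

\smallskip
{\sc Step 3}: \emph{Varying the masses.}
Off the light cone, $\Delta_m$ is given by Bessel functions. With $\ell=|x\cdot x|^{1/2}$,
\[
\Delta_m(x)=
\begin{cases}
\dfrac{m}{4\pi^2\ell}\,K_1(m\ell),&x\text{ spacelike},\\[2ex]
\dfrac{m}{8\pi\ell}\,\big(Y_1(m\ell)+i\operatorname{sgn}(x^0)J_1(m\ell)\big),&x\text{ timelike}.
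\end{cases}
\]
As functions of $m\in(1,2)$, the values $\Delta_m(x)$ and $\Delta_m(-x)$ are therefore equal and nonzero when $x$ is spacelike, and linearly independent when $x$ is timelike.

Fix $y\in\cU$. We have $H(y)=0$ for all distinct $m_{ab}\in(1,2)$, and by continuity for all $m_{ab}\in(1,2)$. The function $(m_{ab})\mapsto\Delta^\sigma(y)$ depends only on the $y$-equivalence class of $\sigma$. Different classes give different tensor products of members of linearly independent families, and these are linearly independent. It follows that $\sum_{\sigma\in Q}(f_n)_\sigma(y)=0$ for each class $Q$. By Lemma \ref{lem:crit}, $f_n\in I_c$. Since $n$ was arbitrary, $f\in I_c$. \qed

\end{document}
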